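\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{defn}{Definition}[section]
\newtheorem{theo}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rem}[defn]{Remark}
\newtheorem{exam}[defn]{Example}
\newenvironment{proof}{\noindent{\bf Proof }}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\noindent
{\Large\bf On strong solutions and splitting of countably skewed Brownian motion}

\bigskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small{\bf Abstract.} Ouknine, Russo and Trutnau proved strong existence and pathwise uniqueness for Brownian motion skewed at a sequence of points with one accumulation point, provided the skewness coefficients are absolutely summable near that point. We replace this hypothesis by an explicit integral test that is necessary and sufficient. The test does not require the semimartingale property and allows countably many accumulation points. For one accumulation point we also determine what happens when the test fails. Solutions driven by the same Brownian motion then separate by leaving that point on one fixed side. Every admissible choice of constant splitting rates determines a unique law, and the consistent Markov families of solutions correspond one-to-one to the probability measures on $[0,1]$.}\\

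\noindent
{Mathematics Subject Classification (2020): primary: 60H10, 60J55, 60J60; secondary: 31C25.}\\

\noindent
{Key words: Skew Brownian motion, distorted Brownian motion, local time, strong existence, pathwise uniqueness, $n$-point motions.}

\section{Introduction}\label{one}
Let $\rho$ be a positive function on $\R$ such that $\rho$ and $1/\rho$ are locally integrable. The distorted Brownian motion with density $\rho$ is the diffusion $X$ that belongs to the closure of
$$
{\cal E}(f,g)=\frac12\int_{\R}f'g'\rho\,dx,\qquad f,g\in C_0^\infty(\R),
$$
in $L^2(\R;\rho\,dx)$. Its martingale part is a Brownian motion $W$, and we ask whether $W$ determines $X$. If $\rho$ is locally of bounded variation, then
\begin{equation}\label{dist0}
X_t=x+W_t+\frac12\int_{\R}\ell^z_t\,d\rho(z),
\end{equation}
where $\ell^z_t$ is the continuous occupation density of $X$ with respect to $\rho(z)dz$. For a step function with jumps at the points $z_k$, this takes the form
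\begin{equation}\label{dist}
X_t=x+W_t+\sum_k(2\alpha_k-1)\ell^{z_k}_t(X),
\end{equation}
with symmetric semimartingale local times $\ell^{z}(X)$.

Ouknine, Russo and Trutnau \cite[Theorems 3.8, 3.9]{ort} consider points $z_k$ that accumulate at zero only. They obtain strong uniqueness, i.e.\ strong existence and pathwise uniqueness, if there is no explosion and
\begin{equation}\label{LG}\tag{LGloc}
\sum_{|z_k|\le1}|2\alpha_k-1|<\infty .
\end{equation}
This localizes a condition of Le Gall \cite{lg84}, and Li \cite{li} extends it to Radon drift measures. These hypotheses amount to $\log\rho$ being locally of bounded variation. For densities that may vanish, Blei and Engelbert \cite{be} and Li \cite{li} study weak existence and uniqueness in law. Bass, Burdzy and Chen \cite{bbc} prove strong uniqueness for the solutions of $dY=|Y|^\beta dW$, $0<\beta<\frac12$, that spend no time at zero. This corresponds to $\rho(x)=|x|^{\delta-1}$ with $0<\delta<1$. The one-sided problem is settled in \cite{bbc,ap}.

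Our first result is an exact criterion. For $z\in\R$ and $x\ge0$ put
\begin{equation}\label{hm}
\begin{aligned}
h_\pm(x)&:=\int_0^x\frac{du}{\rho(z\pm u)},&\qquad m_\pm(x)&:=\int_0^x\rho(z\pm u)\,du,\\
\Phi_\pm(x)&:=\int_0^x m_\pm\,dh_\pm,&\Psi_\pm(x)&:=\int_0^x h_\pm\,dm_\pm,
\end{aligned}
\end{equation}
and, with any small upper limit of integration,
\begin{equation}\label{J}
J_\pm(z):=\int_{0+}\frac{dt}{h_\pm(\Psi_\pm^{-1}(t))\;m_\mp(\Phi_\mp^{-1}(t))}.
\end{equation}
In the absence of explosion, {\it strong uniqueness holds if and only if $J_+(0)=J_-(0)=\infty$}. Otherwise there is no strong solution from any starting point. The same holds if $\log\rho$ is locally of bounded variation outside a countable closed set, the test being applied at each of its points (Theorem \ref{main}). Nothing is assumed about the regularity of $\rho$ at these points, and $X$ need not be a semimartingale. We also find the optimal condition that, like (\ref{LG}), involves only the $\alpha_k$: the partial sums of $\log\frac{\alpha_k}{1-\alpha_k}$ have to stay bounded on both sides of zero (Theorem \ref{alphas}).

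Our second result describes what replaces uniqueness when the test fails at a single accumulation point, say $J_+(0)<\infty$. If several solutions with the same $W$ sit at zero, they start their negative excursions together, but any subset $A$ of them may start a positive excursion without the others. For all constant rates $\lambda(A)$ that are compatible with the law of a single solution, such a system exists and is unique in law (Theorem \ref{systems}). Consequently the consistent Markov families of solutions are indexed by the probability measures on $[0,1]$ (Theorem \ref{flows}). The measure $\delta_1$ gives coalescing solutions, and $\delta_0$ gives solutions that are independent given $W$.

We close with the origin of the methods. Strong uniqueness for one skew point is due to Harrison and Shepp \cite{hs}, and the use of the local time of the difference of two solutions follows \cite{lg83}. To control this local time we combine the total positivity of Karlin and McGregor \cite{km} with the duality between $\rho$ and $1/\rho$ from the theory of strings (see \cite{kw}). Strong solutions are excluded by perturbing the noise. This idea is due to Tsirelson \cite{ts} (see also \cite{ey}) and was applied to sticky Brownian motion by Warren \cite{wa}. In fact, if the test fails, one side of zero acts like a sticky point, although no time is spent at zero. For sticky points see also \cite{bass,ep}. The models for our classification are the joinings in \cite{wa}, the flows of Le Jan and Raimond for Tanaka's equation \cite{lr}, and the consistent families of Howitt and Warren \cite{hw}.

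\section{The equation and basic properties of the integral test}\label{two}
In this section we fix the notion of solution, relate it to (\ref{dist0}), and collect some elementary facts about (\ref{J}). {\bf Throughout the paper} $\rho:\R\to(0,\infty)$ is Borel measurable and
\begin{itemize}
\item[(R)] $\rho,\ 1/\rho\in L^1_{loc}(\R;dx)$,
\item[(H0)] $\Phi_+(\infty)=\Phi_-(\infty)=\infty$ for one, and hence every, $z$.
\end{itemize}
Let $S$ be the closed set of points that have no neighborhood on which $\log\rho$ is of bounded variation. The main example is the density of \cite{ort},
\begin{equation}\label{step}
\rho=\gamma_{k+1}\ \mbox{ on }[l_k,l_{k+1}),\qquad \rho=\overline\gamma_{k+1}\ \mbox{ on }[r_k,r_{k+1}),\qquad k\in\mathbb Z,
\end{equation}
where $l_k$ increases from $-\infty$ to $0$ and $r_k$ from $0$ to $\infty$. The skewness parameters at $l_k$ and $r_k$ are
$$
\alpha_k=\frac{\gamma_{k+1}}{\gamma_{k+1}+\gamma_k},\qquad \overline\alpha_k=\frac{\overline\gamma_{k+1}}{\overline\gamma_{k+1}+\overline\gamma_k}.
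$$
Here $S=\emptyset$ under (\ref{LG}), and $S=\{0\}$ otherwise.

Put $h(x):=\int_0^x du/\rho(u)$, $I:=h(\R)$, $\sigma:=(1/\rho)\circ h^{-1}$ and $\mu(dy):=\sigma(y)^{-2}dy$. Then $\mu$ is the image of $\rho\,dx$ under $h$.

\begin{defn}
Let $W$ be a Brownian motion with respect to some filtration. A continuous adapted process $X$ is a solution with starting point $x$ if $Y:=h(X)$ satisfies
\begin{equation}\label{sde}
Y_t=h(x)+\int_0^t\sigma(Y_s)\,dW_s,\qquad t\ge0 .
\end{equation}
We then call $Y$ a solution as well. It is strong if it is adapted to the augmented filtration of $W$.
\end{defn}
Since $\sigma>0$ and $\sigma^{-2}\in L^1_{loc}(I)$, the Engelbert--Schmidt theorem gives weak existence and uniqueness in law up to explosion. By Feller's test, (H0) is equivalent to non-explosion. For both facts see \cite[Section 5.5]{ks}. The process $X$ has scale function $h$ and speed measure $2\rho\,dx$, so it is the distorted Brownian motion. As $W=\int dY/\sigma(Y)$, the law of $(X,W)$ is unique too.

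We write $L^y$ for right semimartingale local times, and call the finite variation part of a semimartingale its {\it drift}. If $Y$ stays up to a stopping time $\tau$ in a compact subinterval of $I$ of length $\Delta$, then the occupation times formula and Tanaka's formula give
\begin{equation}\label{occ}
\int_0^t\varphi(Y_s)\,ds=\int_I\varphi(y)L^y_t(Y)\,\mu(dy),\qquad \E L^y_\tau(Y)\le\Delta .
\end{equation}
In particular $\E\tau<\infty$. We also use that $1_{\{V=0\}}dV=\frac12dL^0(V)\ge0$ for every nonnegative continuous semimartingale $V$ (see \cite[Chapter VI.1]{ry}).

The next statement is essentially contained in \cite{be}.
\begin{prop}\label{equiv}
Let $\rho$ be locally of bounded variation. A continuous adapted process $X$ is a solution if and only if it has a jointly continuous occupation density $\ell^z_t$ with respect to $\rho(z)dz$ and (\ref{dist0}) holds.
\end{prop}
\begin{proof}
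If $X$ is a solution, apply the It\^o--Tanaka formula to $h^{-1}(Y)$. Since $(h^{-1})'=\rho\circ h^{-1}$, this gives (\ref{dist0}) with $\ell^z=L^{h(z)}(Y)$.

Conversely, (\ref{dist0}) implies $\ell^z(X)=\tilde\rho(z)\ell^z$, where a tilde denotes the mean of the one-sided limits. Let $u:=\rho^{-1}1_{\{|z|>\eps\}}$ and $h_\eps(x):=\int_0^xu$. We have $\tilde u\,d\rho+\tilde\rho\,du=d(u\rho)=\delta_\eps-\delta_{-\eps}$, so the symmetric It\^o--Tanaka formula yields
$$
h_\eps(X_t)=h_\eps(x)+\int_0^tu(X_s)\,dW_s+\tfrac12(\ell^\eps_t-\ell^{-\eps}_t).
$$
Since $\int_0^t\rho(X_s)^{-2}ds=\int\ell^z_t\,\rho(z)^{-1}dz<\infty$, we may let $\eps\to0$.
\end{proof}

For two solutions $Y,Z$ with the same filtration and the same $W$ we always write
$$
K:=L^0(Y-Z),\qquad U:=Y\vee Z,\qquad D:=Y\wedge Z.
$$
By Tanaka's formula,
\begin{equation}\label{UD}
dU=\sigma(U)\,dW+\tfrac12dK,\qquad dD=\sigma(D)\,dW-\tfrac12dK .
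\end{equation}
If $K\equiv0$, then $|Y-Z|$ is a nonnegative local martingale, so that $\E|Y_t-Z_t|\le|Y_0-Z_0|$.

\begin{lem}\label{local}
(i) Two solutions that meet outside $h(S)$ stay together until they reach $h(S)$. Hence $dK$ is carried by $\{Y=Z\in h(S)\}$.\\
(ii) (Cf.\ \cite{bbc,ap}.) Suppose $S\cap(-\infty,0)=\emptyset$. Then strong uniqueness holds for the reflected equation $dY=\sigma(Y)dW-d\Lambda$, $Y\le0$, where $\Lambda$ is continuous, nondecreasing and grows only on $\{Y=0\}$.
\end{lem}
\begin{proof}
(i) Nakao's theorem \cite{na} gives pathwise uniqueness for coefficients of bounded variation that are bounded away from zero. Apply it, after localization, at the first meeting time following each rational time. This proves the first claim, and shows that $K$ is constant near every time at which $Y=Z\notin h(S)$.

(ii) A weak solution is obtained by time change of a reflected Brownian motion. Let $Y,Z$ be two solutions with $Y_0=Z_0$. As in (i), the drifts of $U$ and $D$ are carried by $\{U=0\}$ and $\{D=0\}$, respectively. The strictly decreasing function $V(y):=\int_y^0\mu((w,0))dw$ satisfies $V'(0)=0$ and $V''=\mu$. Hence $V(D_t)-t/2$ and $V(U_t)-t/2$ are local martingales. Their difference is nonnegative and starts at zero, so $U=D$. The Yamada--Watanabe theorem completes the proof.
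\end{proof}

\begin{rem}
(i) For (\ref{step}), equation (\ref{dist0}) is the equation of \cite[Theorem 2.3]{ort}. Under (\ref{LG}) it is equivalent to (\ref{dist}). If $\rho(0+)=0$ or $\rho(0-)=0$, then multiplying $\rho$ by a constant on one half-line changes the law of $X$ but does not change (\ref{dist}). So (\ref{dist}) has no uniqueness in law in this case (cf.\ \cite{be,li}), and (\ref{dist0}) is the equation to be studied.\\
(ii) In \cite{ort}, $1/\rho$ may fail to be integrable near zero. The diffusion then does not cross zero \cite{li}. On each half-line it either never reaches zero or is reflected there, and the arguments of Lemma \ref{local} give strong uniqueness. Thus (R) is the only case in question.
\end{rem}

Fix $z$. Near zero define
$$
a_\pm:=h_\pm\circ\Phi_\pm^{-1},\qquad b_\pm:=m_\pm\circ\Psi_\pm^{-1},\qquad\psi_\pm:=\Psi_\pm\circ h_\pm^{-1},
$$
and $a:=a_+\wedge a_-$, $b:=b_+\wedge b_-$. We have $a_\pm'=1/(m_\pm\circ\Phi_\pm^{-1})$ and $b_\pm'=1/\psi_\pm^{-1}$. Thus $a_\pm,b_\pm,a,b$ are increasing and concave, they vanish at zero, and
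$$
J_\pm=\int_{0+}a_\mp'(t)\,b_\pm'(t)\,dt .
$$
Replacing $\rho$ by $1/\rho$ exchanges $a_\pm$ with $b_\pm$, and hence $J_+$ with $J_-$.

\begin{lem}\label{test}
(i) $J_\pm<\infty$ if and only if $\sum_n2^na_\mp(\psi_\pm(2^{-n}))<\infty$, the sum being over large $n$.\\
(ii) If $J_\pm<\infty$, then $a_\mp(t)/a_\pm(t)\to0$ as $t\to0$.\\
(iii) If $J_+=J_-=\infty$, then $\int_{0+}a'b'\,dt=\infty$.
\end{lem}
\begin{proof}
(i) Write $b_+'(t)=1/r_0+\int_0^{r_0}1_{\{t<\psi_+(r)\}}r^{-2}dr$. By Fubini's theorem, $J_+$ is finite if and only if $\int_{0+}a_-(\psi_+(r))r^{-2}dr$ is finite. This is the claim, since $a_-\circ\psi_+$ is increasing.

(ii) We have $\Phi_\pm+\Psi_\pm=h_\pm m_\pm$. If $h_\pm(x)m_\pm(x)=t$, it follows that $a_\pm(t)\ge h_\pm(x)$ and $b_\pm(t)\ge m_\pm(x)$. Hence
\begin{equation}\label{ab}
a_+(t)b_+(t)\ge t,\qquad a_-(t)b_-(t)\ge t .
\end{equation}
If $J_+<\infty$, Chebyshev's inequality for monotone functions gives $a_-(t)b_+(t)\le t\int_0^ta_-'b_+'=o(t)$. Now use (\ref{ab}).

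(iii) Suppose $\int_{0+}a'b'<\infty$. As in (ii), $a(t)b(t)<t$ for small $t$. By (\ref{ab}), this forces $(a_+-a_-)(b_+-b_-)<0$. Both factors are continuous, so they have constant signs near zero. Thus $a'b'$ coincides near zero with $a_-'b_+'$ or with $a_+'b_-'$, and one of $J_\pm$ is finite.
\end{proof}

\section{Strong existence and pathwise uniqueness}\label{three}
We first show that two solutions cannot separate at a point that passes the test. We then show that one point failing the test excludes strong solutions. Neither step requires an assumption on $S$. The criteria and examples follow in Section \ref{3.3}.

\subsection{The conjugate diffusion and sufficiency of the test}
Fix $R>0$ and write $\nabla f:=\rho f'=df/dh$. Let $p_t(x,y)$ be the transition density, with respect to $\rho\,dy$, of the diffusion on $[-R,R]$ with generator ${\cal L}f=\frac1{2\rho}(\rho f')'$ and reflection at $\pm R$. Let $q_t(x,y)$ be the transition density, with respect to $dy/\rho$, of the {\it conjugate} diffusion. It has $1/\rho$ in place of $\rho$ and is killed at $\pm R$.

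By (R), both generators are regular Sturm--Liouville operators with bounded continuous resolvent kernels. Let $(e_n)_{n\ge0}$ be the orthonormal Neumann eigenfunctions of $-{\cal L}$, with eigenvalues $0=\lambda_0<\lambda_1<\dots$. Then $\sum(1+\lambda_n)^{-2}<\infty$, and the eigenvalue equation gives $\|e_n\|_\infty+\|\nabla e_n\|_\infty\le c(1+\lambda_n)$. Differentiation shows that the $e_n^*:=\nabla e_n/\sqrt{2\lambda_n}$, $n\ge1$, are exactly the orthonormal Dirichlet eigenfunctions of the conjugate generator, with the same eigenvalues. Hence
$$
p_t(x,y)=\sum_{n\ge0}e^{-\lambda_nt}e_n(x)e_n(y),\qquad q_t(x,y)=\sum_{n\ge1}e^{-\lambda_nt}e^*_n(x)e^*_n(y).
$$
For $t>0$ we may apply $\partial_t$, $\nabla$ and ${\cal L}$ to the first series term by term. Since $\int_z^Re_n\rho\,dy=e_n^*(z)/\sqrt{2\lambda_n}$ for $n\ge1$, we obtain
\begin{equation}\label{pq}
q_t(x,z)=\int_z^R\nabla_xp_t(x,y)\,\rho(y)\,dy .
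\end{equation}
By the theorem of Karlin and McGregor \cite{km},
\begin{equation}\label{tp}
p_t(x,y)\,p_t(x',y')\ge p_t(x,y')\,p_t(x',y)\qquad\mbox{for } x\le x',\ y\le y',
\end{equation}
and the same holds for $q_t$.

Fix $z\in(-R,R)$ and put
$$
k_t(x):=p_t(x,z),\qquad F_t(x):=\int_z^Rp_t(x,y)\rho(y)\,dy,\qquad f_t:=2F_t-1 .
$$
Then $|f_t|\le1$, both $k$ and $f$ solve $\partial_t={\cal L}$, and $\nabla F_t=q_t(\cdot,z)$ by (\ref{pq}).

\begin{lem}\label{signs}
For $t>0$ and $x\le x'$ we have
\begin{itemize}
\item[(i)] $G_t(x',x):=f_t(x')k_t(x)-f_t(x)k_t(x')\ge0$,
\item[(ii)] $w_t:=k_t\nabla f_t-f_t\nabla k_t\ge p_t(\cdot,z)\,q_t(\cdot,z)$,
\item[(iii)] $\nabla f_t(x')\nabla k_t(x)-\nabla f_t(x)\nabla k_t(x')\ge0$.
\end{itemize}
\end{lem}
\begin{proof}
We omit $t$. Integrate (\ref{tp}) once over $y'>y=z$ and once over $y<y'=z$. This gives
$$
k(x)F(x')\ge F(x)k(x'),\qquad(1-F(x))\,k(x')\ge k(x)\,(1-F(x')).
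$$
The sum of these inequalities is (i). Letting $x'\downarrow x$, we see that
$$
w_1:=k\nabla F-F\nabla k\ge0,\qquad w_2:=k\nabla F+(1-F)\nabla k\ge0 .
$$
Hence $w=w_1+w_2\ge(1-F)w_1+Fw_2=k\nabla F$, which is (ii).

For $z'>z$ we have $q(x,z)q(x',z')\ge q(x,z')q(x',z)$. By (\ref{pq}) this reads
$$
\int_z^{z'}\big\{q(x',z)\nabla_xp(x,y)-q(x,z)\nabla_xp(x',y)\big\}\rho(y)\,dy\ge0 .
$$
Divide by $\int_z^{z'}\rho$ and let $z'\downarrow z$ to get (iii).
\end{proof}

\begin{prop}\label{potential}
Let $Y=h(X)$ and $Z=h(X')$ be solutions with the same $W$, started with $|X_0|,|X_0'|<R$. Let $\tau$ be the first time at which $|X|$ or $|X'|$ equals $R$. Put $g(x,z):=\int_0^1p_t(x,z)q_t(x,z)\,dt$. Then
$$
\sup_{|z|<R}\ \E\int_0^\tau g(X_s,z)\,dK_s<\infty .
$$
\end{prop}
\begin{proof}
Let $\overline X:=X\vee X'$ and $\underline X:=X\wedge X'$, and fix $t>0$. For $\varphi\in\{f_t,k_t\}$, the function $\varphi\circ h^{-1}$ has an absolutely continuous derivative. So (\ref{UD}) and the It\^o--Tanaka formula give, up to $\tau$,
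$$
d\varphi(\overline X_s)=\nabla\varphi(\overline X_s)\big(\sigma(U_s)dW_s+\tfrac12dK_s\big)+{\cal L}\varphi(\overline X_s)\,ds,
$$
and likewise for $\underline X$, with $D$ and $-dK$. By the product rule, the drift of $G_t(\overline X_s,\underline X_s)$ is
$$
\partial_tG_t(\overline X,\underline X)\,ds+w_t(X)\,dK
+\big\{\nabla f_t(\overline X)\nabla k_t(\underline X)-\nabla f_t(\underline X)\nabla k_t(\overline X)\big\}\sigma(U)\sigma(D)\,ds .
$$
The stopped martingale part is square integrable. By Lemma \ref{signs}(i) and (iii),
$$
\E\int_0^\tau w_t(X_s)\,dK_s\le\E\,G_t(\overline X_\tau,\underline X_\tau)-\E\int_0^\tau\partial_tG_t(\overline X_s,\underline X_s)\,ds .
$$
Integrate over $t\in[\eps,1]$ and use $0\le G_t(x',x)\le k_t(x)+k_t(x')$. The integral of the right-hand side is at most
$$
2\sup_{x}\int_0^1p_t(x,z)\,dt+\E\int_0^\tau\big(k_\eps(X_s)+k_\eps(X_s')\big)\,ds .
$$
The first term is bounded in $z$, since the resolvent kernel is bounded. The second is at most $2(h(R)-h(-R))$ by (\ref{occ}), because $\int k_\eps\rho\,dx=1$. Now use Lemma \ref{signs}(ii) and let $\eps\downarrow0$.
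\end{proof}

\begin{lem}\label{diag}
If $|z|<R$ and $J_+(z)=J_-(z)=\infty$, then $g(z,z)=\infty$.
\end{lem}
\begin{proof}
We may take $z=0$. Start a solution at zero. For small $t$, let $\tau$ be the exit time of $Y$ from $(-a(t),a(t))$. The function equal to $\Phi_\pm(|x|)$ for $\pm x\ge0$ is mapped to $\frac12$ by ${\cal L}$, and its value at $X_\tau$ is at most $t$. Hence $\E\tau\le2t$. Since the time integral of $p$ is the expected occupation density,
$$
\int_0^{4t}p_s(0,0)\,ds\ge\E L^0_{4t\wedge\tau}(Y)=\E|Y_{4t\wedge\tau}|\ge a(t)\,\PP(\tau\le4t)\ge\tfrac12a(t).
$$
As $p_s(0,0)$ is nonincreasing, $\int_0^tp_s(0,0)ds\ge a(t)/8$. The same argument for $1/\rho$ gives $\int_0^tq_s(0,0)ds\ge b(t)/8$.

An inequality between integrals over all intervals $(0,t)$ persists if both integrands are multiplied by a nonnegative nonincreasing function. We use this with $q_s(0,0)$ and then with $a'(s)$, and get
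$$
\int_0^tp_s(0,0)q_s(0,0)\,ds\ge\frac18\int_0^ta'(s)q_s(0,0)\,ds\ge\frac1{64}\int_0^ta'b'\,ds .
$$
The last integral is infinite by Lemma \ref{test}(iii).
\end{proof}

\subsection{Correlated solutions and necessity of the test}
The meaning of $J_+(0)<\infty$ is that one solution gathers little local time at zero while another one is small and positive. The following estimate will be used again in Section \ref{four}.

\begin{lem}\label{overlap}
Let $J_+(0)<\infty$. There is a function $\omega$, depending only on $\rho$, with $\omega(0+)=0$ and the following property. Let $Y,Z$ be solutions in one filtration, possibly driven by different Brownian motions, that stay up to $\tau$ in a compact subinterval of $I$ of length $\Delta$. Put
$$
\Gamma^0:=L^0(Z),\qquad\Gamma^\eta_t:=\frac1{\mu((-\eta,0))}\int_0^t1_{(-\eta,0)}(Z_s)\,ds\quad(\eta>0,\ -\eta\in I).
$$
Then for all these $\eta\ge0$ and all $\delta\le\Delta$,
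$$
\E\int_0^\tau1_{\{0<Y_s\le\delta\}}\,d\Gamma^\eta_s\le\Delta\,\omega(\delta).
$$
\end{lem}
\begin{proof}
Let $r\le\Delta$ be small, $v:=a_-(\psi_+(4r))$ and $M:=\mu((-v,0))$. Since $\Phi_-\le h_-m_-$, we have
\begin{equation}\label{vM}
vM\ge\psi_+(4r)=\int_0^{4r}y\,\mu(dy)\ge\frac r2\,\mu\big((r/2,4r)\big).
\end{equation}
For $z\in[-v,0]$ put $\varphi_z(y):=M^{-1}\int_{-v}^0(|y-z|-|y-w|)\,\mu(dw)$. Then $|\varphi_z|\le v$, and the drift of $\varphi_z(Z)$ is $dL^z(Z)-M^{-1}1_{(-v,0)}(Z)ds$. We claim that for stopping times $\tau_1\le\tau_1'\le\tau$,
\begin{equation}\label{short}
\E[\Gamma^\eta_{\tau_1'}-\Gamma^\eta_{\tau_1}]\le2v\,\PP(\tau_1<\tau)+M^{-1}\E[\tau_1'-\tau_1].
\end{equation}
Indeed, the bound holds for each $L^z(Z)$, $z\in[-v,0]$, and $\Gamma^\eta$ is an average of these if $\eta\le v$. If $\eta>v$, then $d\Gamma^\eta\le M^{-1}ds$.

Let $\tau_j$ be the successive entrance times of $Y$ into $[r,2r]$, and $\tau_j'$ the subsequent exit times from $(r/2,4r)$, all truncated at $\tau$. By (\ref{occ}) and (\ref{vM}),
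$$
M^{-1}\sum_j\E[\tau_j'-\tau_j]\le2\Delta v/r .
$$
Moreover
$$
\frac{r^2}4\sum_j\PP(\tau_j'<\tau)\le\sum_j\E(Y_{\tau_j'}-Y_{\tau_j})^2\le\int_{r/2}^{4r}\E L^y_\tau(Y)\,dy\le4r\Delta,
$$
so that $\sum_j\PP(\tau_j<\tau)\le17\Delta/r$. Summing (\ref{short}) over $j$, we get
$$
\E\int_0^\tau1_{[r,2r]}(Y_s)\,d\Gamma_s^\eta\le36\,\Delta\,\frac{a_-(\psi_+(4r))}{r}.
$$
For small $\delta$, sum over $r=2^{-n}\le\delta$ and use Lemma \ref{test}(i). For the other $\delta$ put $\omega(\delta):=\infty$.
\end{proof}

The next lemma is a variant of Tsirelson's observation that imperfectly correlated Brownian motions gather no common local time \cite{ts,ey}.

\begin{lem}\label{corr}
Let $Y,Z,\tau,\Delta$ be as in Lemma \ref{overlap}, with $Y_0=Z_0=y_0$. Suppose that the driving Brownian motions have constant correlation $\vartheta\in[0,1)$. Then, with $0/0:=0$,
$$
\E\,\frac{2Y_\tau^+Z_\tau^+}{Y_\tau^++Z_\tau^+}\le y_0^++\Theta,
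$$
where
$$
\Theta:=\E\int_0^\tau1_{\{Z>0\}}\,dL^0(Y)+\E\int_0^\tau1_{\{Y>0\}}\,dL^0(Z).
$$
\end{lem}
\begin{proof}
Put $P:=Y^+$, $Q:=Z^+$, $\xi:=1_{\{Y>0\}}\sigma(Y)$, $\eta:=1_{\{Z>0\}}\sigma(Z)$ and $N:=P+Q+\eps$. We apply It\^o's formula to $PQ/N$. The derivative with respect to $P$ is $Q(Q+\eps)/N^2\le1_{\{Z>0\}}$, and symmetrically for $Q$. The second order term is
\begin{eqnarray*}
&&N^{-3}\big\{-Q(Q+\eps)\xi^2-P(P+\eps)\eta^2+\vartheta(2PQ+\eps N)\xi\eta\big\}\\
&&\qquad\le-(1-\vartheta)N^{-3}(Q^2\xi^2+P^2\eta^2)+\eps N^{-2}\xi\eta .
\end{eqnarray*}
With $I_\eps:=\E\int_0^\tau\eps N^{-2}\xi\eta\,ds$ we obtain
\begin{equation}\label{harm}
\E\frac{P_\tau Q_\tau}{N_\tau}+(1-\vartheta)\,\E\int_0^\tau\frac{Q^2\xi^2+P^2\eta^2}{N^3}\,ds\le\frac{y_0^++\Theta}2+I_\eps .
\end{equation}
It remains to show that $I_\eps\to0$. By (\ref{occ}),
$$
\E\int_0^\tau\eps N^{-2}\eta^2\,ds\le\Delta\int_0^\infty\frac{\eps\,dy}{(y+\eps)^2}=\Delta,
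$$
and the same holds for $\xi$. Hence $I_\eps\le\Delta$. Letting $\eps\downarrow0$ in (\ref{harm}) now shows that $\E\int_0^\tau1_{\{0<P\le Q\}}Q^{-1}\xi^2ds<\infty$. Since $\eps N^{-2}\le Q^{-1}$, dominated convergence gives
$$
\E\int_0^\tau1_{\{0<P\le Q\}}\,\eps N^{-2}\xi^2\,ds\longrightarrow0 .
$$
By the Cauchy--Schwarz inequality, the part of $I_\eps$ on $\{P\le Q\}$ tends to zero. The other part is symmetric.
\end{proof}

\begin{prop}\label{nostrong}
If $J_+(z)<\infty$ or $J_-(z)<\infty$ for some $z\in\R$, then there is no strong solution from any starting point.
\end{prop}
\begin{proof}
By translation and reflection we may assume $J_+(0)<\infty$. Suppose that $Y={\cal Y}(W)$ is a strong solution with $Y_0=y_0$. Let $W'$ be an independent Brownian motion and $Z:={\cal Y}(\vartheta W+\sqrt{1-\vartheta^2}\,W')$. Then $Y$ and $Z$ are solutions in the filtration of $(W,W')$. Choose an open interval of length $\Delta$, with compact closure in $I$, that contains $0$ and $y_0$. Let $\tau^Y,\tau^Z$ be the exit times from it and $\tau:=\tau^Y\wedge\tau^Z$.

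As $\vartheta\uparrow1$, the Brownian motion driving $Z$ converges to $W$, and its law stays the same. By Lusin's theorem, every Borel functional of it converges in probability. Thus $(Z,\tau^Z)\to(Y,\tau^Y)$ in probability, the paths converging locally uniformly. By Lemma \ref{overlap},
$$
\Theta\le2\Delta\omega(\delta)+\E\Big[L^0_{\tau^Y}(Y)+L^0_{\tau^Z}(Z);\ \sup_{s\le\tau}|Y_s-Z_s|\ge\delta\Big].
$$
The two local times have a fixed integrable law. Letting $\vartheta\uparrow1$ and then $\delta\downarrow0$, we see that $\Theta\to0$. Lemma \ref{corr} now gives $\E Y^+_{\tau^Y}\le y_0^+$. This is false, because $Y_{\tau^Y}$ has mean $y_0$ and takes both signs with positive probability.
\end{proof}

\subsection{Criteria and examples}\label{3.3}
\begin{theo}[In terms of the density]\label{main}
Assume (R), (H0) and that $S$ is countable, as it is for (\ref{step}). The following are equivalent:
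\begin{itemize}
\item[(i)] For every starting point, pathwise uniqueness holds and there is a strong solution.
\item[(ii)] For some starting point there is a strong solution.
\item[(iii)] $J_+(z)=J_-(z)=\infty$ for all $z\in S$.
\item[(iv)] $\int_0^1p_t(z,z)q_t(z,z)\,dt=\infty$ for all $z\in S$ and $R>|z|$.
\end{itemize}
If these conditions fail, then pathwise uniqueness fails for every starting point.
\end{theo}
\begin{proof}
$(i)\Rightarrow(ii)$ is trivial, $(ii)\Rightarrow(iii)$ is Proposition \ref{nostrong}, and $(iii)\Rightarrow(iv)$ is Lemma \ref{diag}. Assume (iv), and take two solutions with the same $W$ and the same starting point. Proposition \ref{potential} with $R\to\infty$ shows that $1_{\{X=z\}}dK=0$ for each $z\in S$. As $S$ is countable, Lemma \ref{local}(i) gives $K\equiv0$, so the solutions coincide. The Yamada--Watanabe theorem gives strong existence, and also the last assertion.
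\end{proof}

By Lemma \ref{test}(ii), a point passes the test unless $a_+/a_-$ tends to $0$ or to $\infty$. In particular, zero passes the test for every even $\rho$. For moderately varying densities the test simplifies. We write $f\asymp g$ if $f/g$ lies between two positive constants.

\begin{cor}\label{moderate}
Suppose $S\subset\{0\}$, and that for some $c>0$ and $\beta<1$,
$$
c^{-1}(u/x)^\beta\le\frac{\rho(\pm u)}{\rho(\pm x)}\le c\,(x/u)^\beta\qquad\mbox{for all small }0<u\le x .
$$
Then strong uniqueness holds if and only if
\begin{equation}\label{simple}
\int_{0+}\frac{\rho(x)}{\rho(-x)}\frac{dx}x=\int_{0+}\frac{\rho(-x)}{\rho(x)}\frac{dx}x=\infty .
\end{equation}
\end{cor}
\begin{proof}
We have $h_\pm(x)\asymp x/\rho(\pm x)$ and $m_\pm(x)\asymp x\rho(\pm x)$, hence $\Phi_\pm(x)\asymp\Psi_\pm(x)\asymp x^2$. So the integrand in (\ref{J}) is comparable to $t^{-1}\rho(\pm\sqrt t)/\rho(\mp\sqrt t)$.
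\end{proof}

In (\ref{step}), the numbers $\alpha_k,\overline\alpha_k,\gamma_0,\overline\gamma_0$ determine all values of $\rho$. We call a choice of the points $(l_k),(r_k)$ {\it admissible} if (R) and (H0) hold.

\begin{theo}[In terms of the skewness parameters]\label{alphas}
Let $\alpha_k,\overline\alpha_k\in(0,1)$, $k\in\mathbb Z$, and $\gamma_0,\overline\gamma_0>0$ be given. Strong uniqueness holds for every admissible choice of points if and only if
\begin{equation}\label{B}\tag{B}
\sup_{n\ge0}\ \Big|\sum_{k=0}^n\log\frac{\alpha_k}{1-\alpha_k}\Big|+\sup_{n\ge0}\ \Big|\sum_{k=-n}^0\log\frac{\overline\alpha_k}{1-\overline\alpha_k}\Big|<\infty .
\end{equation}
\end{theo}
\begin{proof}
Condition (\ref{B}) says that $\rho\asymp1$ near zero. It is therefore sufficient by Corollary \ref{moderate}.

Suppose that (\ref{B}) fails. Far from zero we place the points at distance one. Each such interval contributes at least $\frac12$ to $\Phi_\pm(\infty)$, so (H0) holds whatever the values of $\rho$ are. Both (R) and the test are invariant under $x\mapsto-x$ and under $\rho\mapsto1/\rho$. We may thus assume $\liminf_{k\to\infty}\gamma_k=0$.

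Put $r_{k+1}-r_k:=2^k\min(\overline\gamma_{k+1},1/\overline\gamma_{k+1})$ for $k\le0$. This gives (R) on the right and fixes $a_+$. Choose $1\ge\eps_n\downarrow0$ with $a_+(\eps_n)\le4^{-n}$, and $k_1<k_2<\dots$ with $\gamma_{k_n+1}^2<\eps_n$. By putting almost all weight on $k=k_n$, we find $s_k>0$ with
$$
\sum_{k_n\le k<k_{n+1}}s_k=2^{-n-1},\qquad\sum_{k_n\le k<k_{n+1}}\gamma_{k+1}^2s_k\le2^{-n-1}\eps_n .
$$
Put $l_{k+1}-l_k:=\gamma_{k+1}s_k$ for $k\ge k_1$. These lengths are summable by the Cauchy--Schwarz inequality. We have $h_-(|l_{k_n}|)=2^{-n}$ and $m_-(|l_{k_n}|)\le\eps_n$. Hence (R) holds and $\psi_-(2^{-n})\le\eps_n$. By Lemma \ref{test}(i), $J_-(0)<\infty$.
\end{proof}

\begin{exam}(Bessel type densities)\\
Let $S\subset\{0\}$ and $\rho(\pm x)\asymp x^{\delta_\pm-1}$ as $x\downarrow0$, with $\delta_\pm\in(0,2)$. By (\ref{simple}), strong uniqueness holds if and only if $\delta_+=\delta_-$. It thus holds in \cite[Example 2.9]{ort} for all $\delta\in(0,2)$, although (\ref{LG}) fails there for $\delta\ne1$ and $X$ is not a semimartingale for $\delta<1$.

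At the end of this range the full test is needed. Let $\rho(\pm x)\asymp x|\log x|^{\kappa_\pm}$ with $\kappa_\pm>1$. Then $a_\pm'(t)\asymp t^{-1}|\log t|^{-\kappa_\pm}$ and $b'_\pm(t)\asymp|\log t|^{\kappa_\pm-1}$. So strong uniqueness holds exactly for $\kappa_+=\kappa_-$, whereas (\ref{simple}) holds for $|\kappa_+-\kappa_-|\le1$.
\end{exam}

\begin{exam}(Dependence on the position of the points)\\
Let $\overline\alpha_k=\frac12$ for all $k$, and $2\alpha_k-1=c/k$ for large $k$. Then $\gamma_k\asymp k^{2c}$, and $X$ is a semimartingale if $c\le0$. If $l_k=-e^{-k}$ for large $k$, strong uniqueness holds if and only if $|c|\le\frac12$. If instead $l_k=-1/k$ and $0<|c|<\frac12$, there is no strong solution.
\end{exam}

\begin{rem}
(i) The case $S=\emptyset$ of Theorem \ref{main} contains \cite[Theorems 3.8, 3.9]{ort}.\\
(ii) Problem 1 of \cite{bbc} concerns bounded coefficients $\sigma$ that are smooth off their zero set and have $\sigma^{-2}\in L^1_{loc}$. It asks for pathwise uniqueness among the solutions that spend no time in the zero set. These are the solutions for the coefficient $\sigma+1_{\{\sigma=0\}}$. Hence Theorem \ref{main} gives the exact answer if $\sigma\ge0$ and the zero set is closed and countable. If $\sigma(y)=|y|^{\beta_\pm}$ for small $\pm y>0$, with $\beta_\pm\in(0,\frac12)$, and there are no other zeros, the answer is positive only for $\beta_+=\beta_-$.\\
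(iii) For uncountable $S$ the test remains necessary, but it is not sufficient. Barlow's counterexamples \cite{ba} have $\rho\asymp1$ and so pass it at every point.
\end{rem}

\section{Systems of solutions in the absence of pathwise uniqueness}\label{four}
We now describe how solutions separate when the test fails. {\bf In this section we assume $S=\{0\}$ and $J_+(0)<\infty$.} Up to reflection, this covers every density (\ref{step}) with (R) and (H0) for which strong uniqueness fails.

An {\it $n$-system} is a vector $Y=(Y^1,\dots,Y^n)$ of solutions of (\ref{sde}) with the same filtration, the same $W$ and arbitrary starting points. Put $\Lambda^i:=\frac12L^0(Y^i)$. This is the drift of both $(Y^i)^+$ and $(Y^i)^-$. The letters $A,B$ denote nonempty subsets of $[n]:=\{1,\dots,n\}$, and
$$
M^B:=\min_{i\in B}\,(Y^i)^+,\qquad O_B:=\{t\,|\,Y_t^i=0\mbox{ for all }i\in B\},\qquad O:=O_{[n]} .
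$$
A {\it fractional partition} is a family of numbers $\lambda(A)\ge0$ with $\sum_{A\ni i}\lambda(A)=1$ for every $i$. It is determined by the numbers $\theta(B):=\sum_{A\supset B}\lambda(A)$.

\begin{defn}
An $n$-system has rates $\lambda$ if
\begin{equation}\label{rates}
1_{O_B}\,dM^B=\theta(B)\,1_{O_B}\,d\Lambda^i\qquad\mbox{for all }i\in B\subset[n].
\end{equation}
\end{defn}
Lemma \ref{rays} below shows that $\lambda(A)$ is the rate at which exactly the particles in $A$ leave the origin upwards.

\subsection{Behavior at the accumulation point}
By Lemma \ref{local}(i), the particles keep their order and do not separate while they are away from zero. Therefore each of the processes $\min_{B}(Y^i)^\pm$ and $\max_B(Y^i)^\pm$ has a drift that is carried by its own zero set, and hence is nondecreasing. This drift is dominated by $\sum_{i\in B}d\Lambda^i$. For the minimum this follows from Tanaka's formula. For the maximum it holds because $\sum_B(Y^i)^\pm-\max_B(Y^i)^\pm$ is nonnegative and vanishes on the zero set.

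\begin{lem}\label{common}
Let $Y$ be an $n$-system.\\
(i) On $O_{\{i,j\}}$ we have $d|(Y^i)^--(Y^j)^-|=0$ and $d\Lambda^i=d\Lambda^j$.\\
(ii) If $Y_0=0$, then $\E\int_0^\infty1_O\,d\Lambda^1>0$.
\end{lem}
\begin{proof}
(i) Let $U\ge D$ be the two particles in order, and let $\tau,\Delta$ be as in Lemma \ref{overlap}. By the occupation times formula,
$$
L_t^0(D^-)=\lim_{\eta\downarrow0}\frac1{\mu((-\eta,0))}\int_0^t1_{\{-\eta<D_s<0\}}\,ds,
$$
and likewise for $U$. For almost every time,
$$
1_{\{-\eta<D<0\}}\le1_{\{-\eta<U<0\}}+1_{\{-\eta<D<0<U\}} .
$$
Multiply by $\zeta:=(1-(|U|\vee|D|)/\delta)^+$, integrate, and let $\eta\downarrow0$. Fatou's lemma and Lemma \ref{overlap} give
$$
\E\int_0^\tau\zeta\,dL^0(D^-)\le\E\int_0^\tau\zeta\,dL^0(U^-)+2\Delta\omega(\delta).
$$
As $\delta\downarrow0$ we get $\E\int_0^\tau1_{O_{\{i,j\}}}d(D^--U^-)\le0$. Put $V:=(Y^i)^--(Y^j)^-$, so that $D^--U^-=V^++V^-$. On $O_{\{i,j\}}$ both $dV^+$ and $dV^-$ are nonnegative, so both vanish. This proves the two claims.

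(ii) Let $\tau$ be the first time at which $\max_i|Y^i|=\delta$. Since $\E(Y_\tau^i)^-=\frac12\E|Y^i_\tau|$, part (i) and Lemma \ref{overlap} with $\Delta=2\delta$ give
\begin{eqnarray*}
\frac\delta{2n}\ \le\ \E\max_i\,(Y^i_\tau)^-&\le&\sum_i\E\int_0^\tau1_{\{\min_jY^j=0\}}\,d\Lambda^i\\
&\le&n\,\E\int_0^\tau1_O\,d\Lambda^1+n^2\delta\,\omega(\delta).
\end{eqnarray*}
Now take $\delta$ small.
\end{proof}

We note two consequences. First, $|Y^i-Y^j|$ is the sum of $(Y^i)^++(Y^j)^+-2M^{\{i,j\}}$ and $|(Y^i)^--(Y^j)^-|$. So a system with rates $\lambda$ satisfies
\begin{equation}\label{split}
dL^0(Y^i-Y^j)=2\big(1-\theta(\{i,j\})\big)\,1_{O_{\{i,j\}}}\,d\Lambda^i .
\end{equation}

Second, (\ref{rates}) can be written as a martingale problem. If $\min_By_i=0$, put $\chi_B(y):=\theta(A)/|A|$ with $A:=\{i\in B\,|\,y_i=0\}$. Otherwise put $\chi_B(y):=0$. Near a time at which the particles of $A$ are at zero and those of $B\setminus A$ are positive, $M^B$ equals $M^A$. Hence (\ref{rates}) holds if and only if
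\begin{equation}\label{mp}
M^B-\sum_{i\in B}\int_0^\cdot\chi_B(Y_s)\,d\Lambda^i_s\quad\mbox{is a local martingale for every }B .
\end{equation}
In particular, the class of laws with rates $\lambda$ is stable under conditioning and shifting at stopping times.

Fix $\beta>0$ and write $\|y\|:=\max_i|y_i|$. For small $r>0$, let $\tau_1<\tau_1'<\tau_2<\dots$ be the alternating hitting times of the origin and of $\{\|y\|=r\}$. Define a measure on $\{\|y\|=1\}$ and a number by
$$
\pi_r:=r\sum_{k\ge1}\E\big[e^{-\beta\tau_k'};\ Y_{\tau_k'}/r\in\cdot\,\big],\qquad c(Y):=\E\int_0^\infty e^{-\beta t}1_O\,d\Lambda^1 .
$$
Let ${\bf1}_A\in\R^n$ be the indicator vector of $A$.

\begin{lem}\label{rays}
For every $n$-system, $\pi_r$ converges weakly as $r\downarrow0$ to a finite measure $\pi$ that is carried by $-{\bf1}_{[n]}$ and the points ${\bf1}_A$. It satisfies
\begin{equation}\label{pi}
\pi(\{-{\bf1}_{[n]}\})=c(Y),\qquad\sum_{A\supset B}\pi(\{{\bf1}_A\})=\E\int_0^\infty e^{-\beta t}1_O\,dM^B .
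\end{equation}
In particular, $\pi(\{{\bf1}_A\})=c(Y)\lambda(A)$ if the system has rates $\lambda$.
\end{lem}
\begin{proof}
Let $H:=\sum_k1_{[\tau_k,\tau_k')}$, so that $1_O\le H\le1_{\{\|Y\|\le r\}}$. The functions $F$ used below are locally Lipschitz and vanish at the origin, and $F(Y)$ is a semimartingale. If $C^F$ denotes its drift, then
\begin{equation}\label{cross}
\sum_k\E\big[e^{-\beta\tau_k'}F(Y_{\tau_k'})\big]=\E\int_0^\infty e^{-\beta t}H_t\,\big(dC^F_t-\beta F(Y_t)\,dt\big).
\end{equation}
The martingale term has mean zero because the resolvent density $\E\int_0^\infty e^{-\beta t}dL^y_t(Y^i)$ is locally bounded in $y$.

Let $F$ be one of $y_i^-$, $\min_By_i^+$ and $|y_i^--y_j^-|$. Then $|dC^F|\le3\sum_id\Lambda^i$, and dominated convergence gives
\begin{equation}\label{limF}
\int F\,d\pi_r\longrightarrow\E\int_0^\infty e^{-\beta t}1_O\,dF(Y_t).
\end{equation}
So the masses of the $\pi_r$ are bounded. Let $\pi$ be a limit point. By Lemma \ref{common}(i), $y_i^-=y_j^-$ holds $\pi$-a.e.

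Next we show that the positive coordinates coincide $\pi$-a.e. Let $U\ge D$ be the particles $i,j$ in order, and $V(y):=\int_0^{y^+}\mu((0,w))dw$. Since $V'(0)=0$, (\ref{UD}) shows that $V(U)-V(D)$ has the drift $\frac12 1_{\{D\le0<U\}}dt$. For $N>0$ consider
$$
F(Y):=D^+\wedge N\big(V(U)-V(D)\big).
$$
By Tanaka's formula, its drift is at most that of the first term where this term is strictly smaller, and at most that of the second term elsewhere. In the first case $U>0$. In the second case $D\le0<U$ is impossible. Hence $dC^F\le1_{\{U>0\}}d(\Lambda^i+\Lambda^j)$. Insert this into (\ref{cross}) and let $N\to\infty$:
$$
\int(y_i^+\wedge y_j^+)1_{\{y_i\ne y_j\}}\,d\pi_r\le\E\int_0^\infty e^{-\beta t}1_{\{0<U\le r\}}\,d(\Lambda^i+\Lambda^j)\longrightarrow0 .
$$
The integrand on the left is lower semicontinuous, so it vanishes $\pi$-a.e.

Thus $\pi$ has the asserted support. Now (\ref{limF}) gives (\ref{pi}), and (\ref{pi}) determines $\pi$.
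\end{proof}

\subsection{Existence, uniqueness in law and classification}
\begin{theo}\label{systems}
(i) For every fractional partition $\lambda$ of $[n]$ and every $y\in I^n$ there is an $n$-system with rates $\lambda$ started at $y$, and its law is unique. These laws form a strong Markov family, and different $\lambda$ give different families.\\
(ii) If $\lambda([n])=1$, particles stay together once they meet. If $\lambda(\{i\})=1$ for all $i$, the particles are conditionally independent given $W$.
\end{theo}
\begin{proof}
{\it Step 1: an approximation with jumps.} Choose small numbers $\eps_A>0$ and put $|\eps|:=\max_A\eps_A$. We define a Markov process $Y=Y^\eps$, in which all particles are driven by $W$. A positive particle follows (\ref{sde}) until it reaches zero. A nonpositive particle follows the reflected equation of Lemma \ref{local}(ii), with reflection term $\Lambda^i$. By Lemma \ref{local}, particles that meet stay together under this motion. So there is one continuous increasing process $\Lambda$ with $d\Lambda^i=1_{\{Y^i=0\}}d\Lambda$ for all $i$. For each $A$, at rate $\eps_A^{-1}\lambda(A)\,d\Lambda$, the particles of $A$ that sit at zero jump to $\eps_A$.

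The jumps do not accumulate, since a particle has to return to zero between two of its jumps. As $\sum_{A\ni i}\lambda(A)=1$, the jumps compensate the reflection. Thus
\begin{equation}\label{scheme}
dY^i=\sigma(Y^i)\,dW+dN^i,\qquad d(Y^i)^-=-1_{\{Y^i<0\}}\sigma(Y^i)\,dW+d\Lambda^i,
\end{equation}
where $N^i$ is a purely discontinuous local martingale with $\langle N^i\rangle\le|\eps|\Lambda^i$.

Let $\tau$ be the first time at which some particle leaves a given compact interval of length $\Delta$ in $I$, whose interior contains $[0,|\eps|]$ and the starting points. Then $\E\Lambda^i_\tau\le\Delta$. Moreover (\ref{occ}) still holds, since the jump terms in Tanaka's formula are nonnegative.

\medskip\noindent
{\it Step 2: a uniform estimate.} We claim that
\begin{equation}\label{gap}
\E\int_0^\tau1_{\{0<|Y^j|<\delta\}}\,d\Lambda^i\longrightarrow0\qquad(\delta\downarrow0),
\end{equation}
uniformly in $\eps$ and in the starting points. For $Y^j>0$, the proof of Lemma \ref{overlap} applies with $\Gamma^0=2\Lambda^i$. Indeed, $\varphi_0$ is constant on $[0,\infty)$, and a positive particle does not jump.

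For $Y^j<0$ consider $V:=((Y^j)^--(Y^i)^-)^+$. While $Y^i>0$ we have $V=(Y^j)^-$, and while $Y^j>0$ we have $V=0$. While both particles are reflected, they keep their order and coalesce on meeting. So the drift of $V$ is
$$
1_{\{Y^i>0\}}\,d\Lambda^j-1_{\{Y^j<0\}}\,d\Lambda^i .
$$
Put $\eta:=\delta^{1/3}$. Consider the successive time intervals before $\tau$ that begin when $|Y^i|\vee|Y^j|\le\delta$ and end when $|Y^i|\vee|Y^j|\ge\eta$. By orthogonality of martingale increments, their expected number is at most $1+2\Delta^2(\eta-\delta)^{-2}$. We have $V\le\delta$ at the beginning of each and $V\ge0$ at its end. Hence
$$
\E\int_0^\tau1_{\{-\delta<Y^j<0\}}\,d\Lambda^i\le\delta\big(1+2\Delta^2(\eta-\delta)^{-2}\big)+\Delta\,\omega(\eta),
$$
and (\ref{gap}) follows.

\medskip\noindent
{\it Step 3: existence.} Let $|\eps|\to0$, and let the starting points converge to $y$. By (H0) there is a convex function $\varphi$ on $I$ that vanishes near zero, tends to infinity at both ends, and satisfies $\varphi''\le\mu$. Then $\varphi(Y^i_t)-t/2$ is a local supermartingale. So for each $t$, we can make $\PP(\tau\le t)$ uniformly small by enlarging the interval.

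The integrands $\sigma$ and $\sigma1_{(-\infty,0)}$ in (\ref{scheme}) belong to $L^2_{loc}(\mu)$. By (\ref{occ}), replacing them by suitable bounded continuous functions changes the stopped stochastic integrals by arbitrarily little in $L^2$, uniformly in $\eps$. Also $\E\langle N^i\rangle_\tau\le|\eps|\Delta$. It follows that $(W,Y,\Lambda^1,\dots,\Lambda^n)$ is tight, and that every limit point is continuous and satisfies (\ref{scheme}) with $N^i=0$. Thus it is an $n$-system with $\Lambda^i=\frac12L^0(Y^i)$.

Before the limit, $M^B$ has no drift between jumps. The compensator of its jumps is at most $\sum_{i\in B}d\Lambda^i$. It equals $\sum_{i\in B}\chi_B(Y)d\Lambda^i$ unless $0<Y^j<|\eps|$ for some $j$. The function $\chi_B$ depends only on the signs of the coordinates. So there is a continuous function with values in $[0,1]$ that agrees with $\chi_B$ wherever no coordinate satisfies $0<|y_j|<\delta$. By (\ref{gap}), the compensated $M^B$ therefore converges in law, jointly with the other processes, to the process in (\ref{mp}). A limit of local martingales with uniformly bounded jumps is a local martingale \cite[IX.1.17]{js}. Hence every limit point has rates $\lambda$.

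\medskip\noindent
{\it Step 4: a Lipschitz resolvent.} Fix $\beta>0$ and a bounded Lipschitz function $f$ on $I^n$, and put
$$
u^\eps(y):=\E_y\int_0^\infty e^{-\beta t}f(Y^\eps_t)\,dt .
$$
Apply Steps 1--3 to $2n$ particles, giving the rate $\lambda(A)$ and the jump size $\eps_A$ to the set $A\cup(A+n)$. The two halves are copies of $Y^\eps$. In the limit, $L^0(Y^i-Y^{i+n})=0$ by (\ref{split}), so that $\E|Y^i_t-Y_t^{i+n}|\le|Y^i_0-Y_0^{i+n}|$. Therefore, with a constant $c$,
$$
\limsup_{|\eps|\to0}|u^\eps(y^\eps)-u^\eps(\tilde y^\eps)|\le c\,\|y-\tilde y\|\qquad\mbox{whenever }y^\eps\to y,\ \tilde y^\eps\to\tilde y .
$$
By a diagonal argument, $u^\eps$ converges locally uniformly along a subsequence to a bounded Lipschitz function $u$. We pass to the limit along this subsequence in the Markov property of $Y^\eps$. This gives, for each $y$, one system with rates $\lambda$ started at $y$ for which
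$$
Q_t:=e^{-\beta t}u(Y_t)+\int_0^te^{-\beta s}f(Y_s)\,ds
$$
is a bounded martingale. We call it the reference system. Subtracting a constant from $f$, we may assume $u(0)=0$.

\medskip\noindent
{\it Step 5: uniqueness.} We use induction on $n$. The case $n=1$ is uniqueness in law for (\ref{sde}). Let $n\ge2$, and let $Y$ be any system with rates $\lambda$ started at $y$.

Its law is unique up to the first visit $\tau_1$ to the origin. Indeed, if $y\ne0$, choose $i$ with $|y_i|=\|y\|$. The other particles form a system with the induced rates, so their law is unique. They determine $W$, and by Lemma \ref{local}(i), $W$ determines $Y^i$ until it reaches zero. At that time we condition and repeat. By continuity of the paths, the times so obtained increase to $\tau_1$.

Comparison with the reference systems now shows that the increments of $Q$ over $[0,\tau_1]$ and over each $[\tau_k',\tau_{k+1}]$ have mean zero. Summing the remaining increments, we get
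$$
\E\int_0^\infty e^{-\beta t}f(Y_t)\,dt-u(y)=\int\frac{u(r\xi)}r\,\pi_r(d\xi)+\E\sum_k\int_{\tau_k}^{\tau_k'}e^{-\beta t}f(Y_t)\,dt .
$$
The last term tends to zero as $r\downarrow0$, since no time is spent at zero. The functions $u(r\,\cdot)/r$ are uniformly bounded and equicontinuous on $\{\|\xi\|=1\}$. Choose a sequence $r\downarrow0$, independent of $Y$, along which
$$
\frac1r\Big\{u(-r{\bf1}_{[n]})+\sum_A\lambda(A)\,u(r{\bf1}_A)\Big\}
$$
converges to some number $d$. Then Lemma \ref{rays} gives
$$
\E\int_0^\infty e^{-\beta t}f(Y_t)\,dt-u(y)=c(Y)\,d .
$$
For the reference system started at the origin, the left-hand side is zero, and $c(Y)>0$ by Lemma \ref{common}(ii). Hence $d=0$, and the left-hand side vanishes for every system with rates $\lambda$.

Since $\beta$ and $f$ were arbitrary, the law of each $Y_t$ is determined by $y$. By Step 4 it depends continuously on $y$. Uniqueness in law and the strong Markov property follow by the usual conditioning argument \cite[Section 6.2]{sv}. By Lemma \ref{common}(ii) and (\ref{rates}), the law started at the origin determines $\lambda$. This proves (i).

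\medskip\noindent
{\it Step 6: proof of (ii).} The first claim follows from (\ref{split}). Let $\lambda(\{i\})=1$ for all $i$. In Step 1, each particle can then be built from $W$ and its own Poisson process. So for bounded continuous path functionals $f_0,\dots,f_n$,
$$
\E\Big[f_0(W)\prod_{i=1}^nf_i(Y^{\eps,i})\Big]=\E\Big[f_0(W)\prod_{i=1}^n\E[f_i(Y^{\eps,i})\,|\,W]\Big].
$$
As $|\eps|\to0$, the left-hand side converges to its value for the system with rates $\lambda$. The $i$-th conditional expectation depends only on $\eps_{\{i\}}$. By Step 3 with $n=1$, it converges weakly in $L^2$ to $\E[f_i(Y^i)\,|\,W]$. Letting the $\eps_{\{i\}}$ tend to zero one after the other, we obtain the same identity for the limit.
\end{proof}

A {\it consistent family of solutions} is a sequence of strong Markov families $(\PP^n_y)_{y\in I^n}$, $n\ge1$, of laws of $n$-systems with the following property. For distinct $i_1,\dots,i_k$, the law of $(Y^{i_1},\dots,Y^{i_k})$ under $\PP^n_y$ is $\PP^k_{(y_{i_1},\dots,y_{i_k})}$. This is the form in which the $n$-point motions of a stochastic flow of kernels appear (cf.\ \cite{lr,hw}). Under strong uniqueness there is exactly one such family.

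\begin{theo}\label{flows}
Let $S=\{0\}$ and $J_+(0)<\infty$. The consistent families of solutions are in one-to-one correspondence with the probability measures $\nu$ on $[0,1]$. The family that belongs to $\nu$ consists of the $n$-systems with rates
\begin{equation}\label{nu}
\lambda(A)=\int_{[0,1]}u^{|A|-1}(1-u)^{n-|A|}\,\nu(du).
\end{equation}
\end{theo}
\begin{proof}
For (\ref{nu}) we have $\theta(B)=\int u^{|B|-1}\nu(du)$. This depends only on $|B|$ and equals one for $|B|=1$. So Theorem \ref{systems}(i) yields a consistent family. The family determines the moments of $\nu$, and hence $\nu$.

Conversely, take a consistent family. For the $k$-point motion, $\int1_O\,dM^{[k]}$ and $\int1_O\,d\Lambda^1$ are nondecreasing continuous additive functionals that grow only at the origin. The second is nonzero by Lemma \ref{common}(ii). Local time at a point is unique up to a factor \cite[Section V.3]{bg}, so the first is $\theta_k$ times the second for a constant $\theta_k$. Clearly $\theta_1=1$. By consistency, (\ref{rates}) holds for every $n$ with $\theta(B)=\theta_{|B|}$.

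Apply Lemma \ref{rays} to the $n$-point motion started at the origin. It shows that the nonnegative numbers $\lambda(A):=\pi(\{{\bf1}_A\})/c(Y)$ satisfy $\sum_{A\supset B}\lambda(A)=\theta_{|B|}$. Hence the $n$-point motion has rates $\lambda$. By inclusion and exclusion,
$$
\lambda([k])=\sum_{j=0}^{n-k}(-1)^j\binom{n-k}{j}\theta_{k+j}\ge0,\qquad1\le k\le n .
$$
Thus $(\theta_k)_{k\ge1}$ is completely monotone. Hausdorff's moment theorem gives a probability measure $\nu$ on $[0,1]$ with $\theta_k=\int u^{k-1}\nu(du)$, and this is (\ref{nu}).
\end{proof}

\begin{rem}
For $n=2$ the argument does not use consistency. So the strong Markov pairs of solutions with a common Brownian motion form a one-parameter family, indexed by $\theta(\{1,2\})\in[0,1]$. By (\ref{split}), solutions with a common starting point always coincide only if this parameter equals one.
\end{rem}

\end{document}
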